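\documentclass[aps,prd,twocolumn,tightenlines,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\begin{document}

\title{Bounding neutrino self-interactions with two-body scattering\\ at future muon colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Proposed muon collider searches for a neutrinophilic scalar $\phi$ have rates quadratic in its coupling $\lambda$, and lose sensitivity at or above $\lambda\simeq3\times10^{-4}$.
We bound $\lambda$ instead through the heavy fields that make it gauge invariant, whose exchange interferes with Standard Model $W^+W^-$ and lepton-pair production.
The bounds hold for any number and mixture of the three seesaw-like mediators, whose contributions cannot cancel.
For couplings of $\phi$ to the mediators up to unity, and mediators too heavy for pair production, a 10~TeV collider reaches $\lambda_{\mu\mu}=(2\text{--}8)\times10^{-5}$ in the fermionic case and $2.3\times10^{-4}$ or better in the scalar case.
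These analytic tree-level projections are flat in $m_\phi$ up to the TeV scale and extend to $\lambda_{\mu e}$.
We also list the remaining tree-level completions, for which the bounds are up to a few times weaker.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Neutrino masses require physics beyond the Standard Model (SM), and the force between two neutrinos is among the least tested places where it could appear.
A new force of this kind could affect dark matter production~\cite{Kelly:2019wow,DeGouvea:2019wpf} and the cosmic microwave background~\cite{Blinov:2019gcj}; Ref.~\cite{Berryman:2022hds} gives a review.
The usual benchmark is a complex singlet scalar $\phi$ with lepton number $-2$ and no vacuum expectation value~\cite{Berryman:2018ogk}.
In two-component notation,
\begin{align}
\mathcal L\supset\frac{\lambda_{\alpha\beta}}{v^2}\,\phi\,(L_\alpha H)(L_\beta H)
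\supset\frac12\lambda_{\alpha\beta}\,\phi\,\nu_\alpha\nu_\beta ,
\label{eq:int}
\end{align}
plus the Hermitian conjugate, with $v=246$~GeV.
We write $\lambda\equiv\lambda_{\mu\mu}$.
Above $m_\phi\simeq300$~MeV the leading constraint comes from electroweak precision data, which give about $0.2$ for a flavor-universal coupling and a sub-GeV scalar~\cite{Foroughi}.

Liu and Ueda~\cite{LiuUeda} showed that a muon collider can gain two orders of magnitude on existing limits.
They produce $\phi$ both at the interaction point and in a forward detector exposed to neutrinos from muon decay.
Adhikary {\it et al.}~\cite{Adhikary} studied the forward search with a full treatment of its backgrounds (BG), and a recent calculation raises the forward flux by almost two orders of magnitude~\cite{Burk}.
Same-sign colliders were considered in Ref.~\cite{deLima}.
All these signals scale as $|\lambda|^2$, so with BG present the reach improves only as the fourth root of the exposure.

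In this letter, we use the fact that Eq.~\eqref{eq:int} has dimension six and must be generated by heavy fields.
The standard choices are singlet fermions, triplet fermions and triplet scalars~\cite{deGouvea:2019qaz,Berryman:2022hds,Lyu,Dev:2021axj}, and it is known that present mixing limits forbid a large $\lambda$ in the fermionic cases~\cite{deGouvea:2019qaz,Berryman:2022hds}.
It is also known, in studies without $\phi$, that $W^+W^-$ production is sensitive to heavy-neutrino mixing~\cite{Gabrielli,Chachava} and Bhabha scattering to doubly charged scalars~\cite{DC1,DC2}.
We connect these observations by inequalities between $\lambda$ and the measured rates.
They hold for an arbitrary mediator spectrum and keep the full propagators, so no contact approximation is made.
We also remove the solutions in which a large new amplitude mimics the SM rate, and extend the argument to every tree-level completion by scalars and fermions.
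The strategy follows the no-lose argument for the muon $g-2$~\cite{Capdevilla}.

The price is a dependence on one coupling of the heavy sector, which we keep explicit.
For values up to unity, the resulting reach exceeds what the interaction-point search of Ref.~\cite{LiuUeda} could achieve even with no BG.

\section{Muon collider and direct searches}
\label{sec:MuC}
As in Ref.~\cite{LiuUeda}, we take unpolarized beams and an integrated luminosity $L_{\rm int}=10$ (1)~ab$^{-1}$ at $\sqrt s=10$ (3)~TeV~\cite{IMCC}.
For a two-body process with spin-averaged squared amplitude $w(x)$, where $x=-t/s$, the event distribution is
\begin{align}
\frac{dN}{dx}=\epsilon\,\mathcal N\,w(x),\qquad
\mathcal N=\frac{L_{\rm int}}{16\pi s}=7.75\times10^5 .
\label{eq:N}
\end{align}
At 3~TeV $\mathcal N$ is 11\% larger, and we use the smaller value for both energies.

We assume $\epsilon=0.1$ for $W^+W^-$ and $\epsilon=0.4$ for lepton pairs.
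The first number includes the semileptonic branching ratio, $0.29$.
Both allow for reconstruction losses and for the loss of exclusive events to electroweak radiation~\cite{Chen}.
A shift $S$ of a SM yield $B$ is excluded at $2\sigma$ when
\begin{align}
|S|>2\sqrt{B+(0.01B)^2},
\label{eq:stat}
\end{align}
which includes a 1\% systematic uncertainty.
With gauge couplings $g_2^2=0.426$ and $g_1^2=0.122$, we define
\begin{align}
a_L=\frac{g_2^2+g_1^2}{4}=0.137,\qquad a_R=\frac{g_1^2}{2}=0.061 .
\end{align}

We next fix the sensitivity to be surpassed; the details are in Sec.~\ref{app:direct}.
The main-detector signal of Ref.~\cite{LiuUeda} is $\mu^-\mu^+\to W^-\mu^+\bar\nu_\mu\phi^*$.
For light $\phi$ and $s\gg m_W^2$ its cross section is
\begin{align}
\sigma=\frac{g_2^2|\lambda|^2s}{6144\pi^5v^4}
=2.4~{\rm pb}\;|\lambda|^2\left(\frac{\sqrt s}{10~{\rm TeV}}\right)^2 .
\label{eq:direct}
\end{align}
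Counting both charges and hadronic $W$ decays, three events before any cut require
\begin{align}
|\lambda|\geq3.1\times10^{-4}\quad(3.2\times10^{-3})
\label{eq:floor}
\end{align}
at 10 (3)~TeV.
No refinement of the selection can go below this floor, and the actual search is limited by BG.
For the forward detector, the BG of Ref.~\cite{Adhikary} implies a reach of about $9\times10^{-4}$ with 10~ton-years, and about $3\times10^{-4}$ with a hundred times more neutrino interactions.
That search is kinematically confined to $m_\phi\lesssim100$~GeV.

\section{Heavy mediator exchange}
\label{sec:med}
A single species of heavy field can generate Eq.~\eqref{eq:int} at tree level in exactly three ways (Sec.~\ref{app:UV}).
The mediator is a Dirac singlet $N$, a Dirac triplet $\Sigma$ of zero hypercharge, or a scalar triplet $\Delta$ of unit hypercharge.
We allow any number of each, and write $F_i$ for the fermions.
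With $L=(\nu_\mu,\mu)$, $\hat H=(H^0,-G^+)$ and $LH=L_a\hat H^a$,
\begin{align}
\mathcal L\supset{}&\Big[-F_i^c\,(M_iF_i+y_i\,LH)+\tfrac12g_{ij}\,\phi F_iF_j\nonumber\\
&+\tfrac12f_k\,L_aL_b\Delta_k^{ab}+\kappa_k\,\phi\,\Delta_k^{ab*}\hat H^a\hat H^b+{\rm h.c.}\Big]\nonumber\\
&-M_k^2\,\Delta_k^{ab*}\Delta_k^{ab}.
\label{eq:UV}
\end{align}
Here $\Delta^{ab}$ is symmetric, and for a triplet fermion $LH$ is replaced by $L\sigma^A\hat H$.
Eliminating the heavy fields gives
\begin{align}
\lambda=\underbrace{\sum_{ij}g_{ij}\theta_i\theta_j}_{\lambda_F}
+\underbrace{\frac{v^2}{2}\sum_k\frac{f_k\kappa_k}{M_k^2}}_{\lambda_S},
\qquad \theta_i=\frac{y_iv}{\sqrt2M_i}.
\label{eq:match}
\end{align}
The first term does not depend on $m_\phi$.
In the second, a finite $m_\phi$ replaces $M_k^2$ by $M_k^2-m_\phi^2$, which we neglect.

We denote by $g_*$ the largest singular value of $g_{ij}$, and define $\kappa_*^2=\sum_k|\kappa_k|^2$ and $\Theta^2=\sum_i|\theta_i|^2$.
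We also set $r_i=M_i^2/s$, and write $M$ and $r=M^2/s$ for the lightest mediator of the type under discussion.
Tree-level unitarity requires $g_*\lesssim5$ and $\kappa_*\lesssim10$.

We assume that no unrelated new physics is tuned to cancel the effects below.
The formulas hold for any $M\gg v$, and we quote numbers for $M\geq0.48\sqrt s$.
Lighter triplets would be pair produced: gauge interactions alone give about 250 $\Delta^{++}\Delta^{--}$ pairs at $M=0.48\sqrt s$.
Lighter singlets are discussed separately.

\subsection{$W^+W^-$ production}
\label{sec:WW}
At high energy, longitudinal $W$ bosons can be replaced by the Goldstone bosons $G^\pm$~\cite{Chanowitz}.
The coupling $y_i$ that mixes $F_i$ with the neutrino then also mediates $\mu^-\mu^+\to G^-G^+$ in the $t$ channel.
With $t=(p_{\mu^-}-p_{W^-})^2$, Sec.~\ref{app:WW} gives
\begin{align}
w_{WW}={}&x(1-x)\left[(a_L-\delta_F)^2+a_R^2\right]\nonumber\\
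&+\frac{g_2^4}{4}\,\frac{1-x}{x}\left[x^2+(1-x)^2\right],\label{eq:wWW}\\
\delta_F(x)={}&\frac{s}{v^2}\sum_i|\theta_i|^2\frac{r_i}{r_i+x}.\label{eq:dF}
\end{align}
Singlets and triplets enter $\delta_F$ with the same positive coefficient, and the scalars do not enter at all.
Since $|\lambda_F|\leq g_*\Theta^2$, any spectrum satisfies
\begin{align}
\delta_F(x)\geq\frac{|\lambda_F|}{g_*}\,\frac{s}{v^2}\,\frac{r}{r+x}.
\label{eq:ineqF}
\end{align}
The interference is therefore at least linear in $\lambda_F$, and it is enhanced by $s/v^2\simeq1650$ at 10~TeV.

We select the backward hemisphere, $x>1/2$, where the transverse BG is small.
The lepton charge identifies the hemisphere.
The SM predicts $B=531$ events, so Eq.~\eqref{eq:stat} excludes a deficit above 8.9\%.
This leaves two possibilities for the average of $\delta_F$ with weight $x(1-x)$: either $\bar\delta_F\leq0.032$ or $\bar\delta_F\geq0.167$.

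The second branch contains $\delta_F\simeq2a_L$, where the longitudinal amplitude changes sign and the rate is unchanged.
The sign is visible in the interference between longitudinal and transverse $W$ pairs, an effect exploited in Ref.~\cite{Buttazzo}.
In Sec.~\ref{app:WW} we construct a decay-angle asymmetry from the same events.
It shifts by at least $5.6$ statistical standard deviations everywhere on the second branch.

On the first branch, convexity gives $\delta_F(11/16)\leq\bar\delta_F$, and Eq.~\eqref{eq:ineqF} becomes
\begin{align}
\boxed{\;|\lambda_F|\leq0.032\,g_*\,\frac{v^2}{s}\left(1+\frac{11}{16\,r}\right).\;}
\label{eq:boundF}
\end{align}
At 10~TeV this falls from $7.7\times10^{-5}g_*$ at $M=4.8$~TeV to $1.9\times10^{-5}g_*$ for $M\gg\sqrt s$.
For comparison under the same hypothesis, the present fit for singlets gives $\Theta^2<2.8\times10^{-4}$ at 95\% C.L.~\cite{Blennow}.
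Equation~\eqref{eq:boundF} improves on the implied limit by a factor of 3.6 to 14.

A single lighter singlet is covered by resonance searches.
Reference~\cite{Kwok} finds a reach of order $10^{-6}$ in the squared mixing for masses above 1~TeV, assuming equal electron and muon mixing.
The extra mode $N\to\bar\nu\phi^*$ has a relative width of at most $g_*^2v^2/(4M^2)$, which is negligible for $g_*\leq1$.
If we adopt the looser value $10^{-5}$ between 1 and 9~TeV, and Eq.~\eqref{eq:boundF} above, we obtain $|\lambda_F|\lesssim3.6\times10^{-5}g_*$ for all $M\geq1$~TeV.
This extension does not apply to several light singlets, which can decay invisibly through one another.

\subsection{Lepton-pair production}
\label{sec:ll}
The doubly charged components of $\Delta_k$ contribute to $\mu^-\mu^+\to\mu^-\mu^+$ in the $u$ channel.
With $\bar x=1-x$, Sec.~\ref{app:ll} gives
\begin{align}
w_{\mu\mu}={}&\bar x^2\left(a_L\frac{\bar x}{x}-\delta_S\right)^2
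+2a_R^2\left(\frac{2\bar x^4+1}{x^2}+x^2\right),\label{eq:wmm}\\
\delta_S={}&\frac12\sum_k\frac{|f_k|^2}{r_k+\bar x}.\label{eq:dS}
\end{align}
Again all mediators contribute with one sign.

The window $1/4<x<3/4$ contains $1.07\times10^4$ SM events, and a deficit above 2.8\% is excluded.
The large-amplitude solution is removed by the bin $3/4<x<0.99$, where it would produce an excess.
The two measurements together imply
\begin{align}
\sum_k\frac{|f_k|^2}{r_k+0.634}\leq0.036 .
\label{eq:fsum}
\end{align}
The Cauchy--Schwarz inequality applied to Eq.~\eqref{eq:match} gives $|\lambda_S|\leq(v^2/2s)\,\kappa_*(\sum_k|f_k|^2/r_k^2)^{1/2}$.
Since $(r_k+0.634)/r_k^2$ decreases with $r_k$,
\begin{align}
\boxed{\;|\lambda_S|\leq0.095\,\kappa_*\,\frac{v^2}{s}\,\frac{\sqrt{r+0.634}}{r}.\;}
\label{eq:boundS}
\end{align}
At 10~TeV this is $2.3\times10^{-4}\kappa_*$ for $M=4.8$~TeV, and it decreases for heavier triplets.
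If fermions and scalars are both present, Eqs.~\eqref{eq:boundF} and \eqref{eq:boundS} hold separately and their sum bounds $|\lambda|$.

Equation~\eqref{eq:boundS} is weakest for $M<\sqrt s$, where the triplet can also appear as a same-sign dimuon resonance~\cite{Jia}.
For one triplet with $\kappa_*\leq1$, a ten-event criterion would lower the worst case to about $8\times10^{-5}$ (Sec.~\ref{app:ll}).
We have not computed the BG for that channel, so our quoted results do not use it.

The method also applies to $\lambda_{\mu e}$, which Ref.~\cite{LiuUeda} identified as difficult for both detectors.
For scalar mediators we count $\mu^-\mu^+\to e^-e^+$ events in a symmetric angular window, which needs no charge identification.
For singlets we use $|\lambda_{\mu e}|\leq g_*\Theta\,\Theta_e$, with the present limit $\Theta_e^2<2.8\times10^{-3}$ on the electron mixing~\cite{Blennow}.
At 10~TeV and for $M\geq4.8$~TeV, the results are
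\begin{align}
|\lambda_{\mu e}|\leq
\begin{cases}
1.4\times10^{-4}\,\kappa_* & \text{(scalars)},\\
4.7\times10^{-4}\,g_* & \text{(singlets)}.
\end{cases}
\label{eq:mue}
\end{align}

\begin{table}[t]
\caption{Projected $2\sigma$ limits from Eqs.~\eqref{eq:boundF} and \eqref{eq:boundS}. The last row is the BG-free floor of the main-detector search of Ref.~\cite{LiuUeda}.}
\label{tab:bound}
\begin{tabular}{lccc}
\toprule
 & $M/\sqrt s$ & 3 TeV & 10 TeV\\
\midrule
$|\lambda_F|/g_*$ & 0.48 & $8.6\times10^{-4}$ & $7.7\times10^{-5}$\\
 & 1 & $3.6\times10^{-4}$ & $3.3\times10^{-5}$\\
 & 3 & $2.3\times10^{-4}$ & $2.1\times10^{-5}$\\
\midrule
$|\lambda_S|/\kappa_*$ & 0.48 & $2.6\times10^{-3}$ & $2.3\times10^{-4}$\\
 & 1 & $8.2\times10^{-4}$ & $7.4\times10^{-5}$\\
 & 3 & $2.2\times10^{-4}$ & $2.0\times10^{-5}$\\
\midrule
$|\lambda|$, Eq.~\eqref{eq:floor} & & $3.2\times10^{-3}$ & $3.1\times10^{-4}$\\
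\bottomrule
\end{tabular}
\end{table}

\section{Summary}
\label{sec:sum}
We have shown that two-body scattering at a muon collider bounds the neutrinophilic coupling without producing $\phi$ and without a forward detector.
Table~\ref{tab:bound} collects the results.
For $g_*,\kappa_*\leq1$, every entry lies below the floor of the main-detector search of Ref.~\cite{LiuUeda}, by factors between 1.2 and 16.
The 10~TeV entries are also 4 to 45 times below our estimate for a 10~ton-year forward search, and they remain valid for $m_\phi$ far beyond its kinematic limit.
Even the weakest of them makes the self-interaction strength $|\lambda|^2/m_\phi^2$ smaller than $G_F$ for $m_\phi\gtrsim70$~MeV.

These bounds depend on the heavy sector in a way that the direct searches do not.
At the unitarity limits, the worst cases at 10~TeV relax to $4\times10^{-4}$ for fermions and $2.4\times10^{-3}$ for scalars.
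The five other classes of tree diagrams need two species of mediators.
For unit couplings each contributes at most $(0.7\text{--}8.3)\times10^{-4}$ (Sec.~\ref{app:UV}), and for three of them our bound does not reach the floor in Eq.~\eqref{eq:floor}.
Loop-induced and strongly coupled completions are not covered.

Our projections are at tree level, with assumed efficiencies and irreducible BG only.
An experimental analysis will need electroweak resummation and a detector study.
Finally, a deviation in these channels would reveal the mediator but not $\phi$ itself, so the direct searches would still be needed to establish the self-interaction.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{table}{0}
\setcounter{section}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thetable}{S\arabic{table}}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}
{\large\bf Bounding neutrino self-interactions with two-body scattering at future muon colliders}\\
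Supplemental Material
\end{center}

Here we derive the direct-search benchmarks, the two scattering limits, and the list of tree-level completions.

\section{Rates in the direct searches}
\label{app:direct}
Equation~\eqref{eq:int} contains $(\lambda/v^2)\,\phi\,\mu\mu\,G^+G^+$.
For $\mu_L^-(p_1)\,G^+\to\mu^+(p_3)\,G^-\phi^*$ it gives $|\mathcal M|^2=16|\lambda|^2(2p_1\!\cdot p_3)/v^4$.
The massless three-body phase space is $\hat s/(256\pi^3)$, and the average of $2p_1\!\cdot p_3$ over it is $\hat s/3$.
Including the flux factor and the muon spin average,
\begin{align}
\hat\sigma=\frac{1}{4\hat s}\,\frac{16|\lambda|^2}{v^4}\,\frac{\hat s}{3}\,\frac{\hat s}{256\pi^3}
=\frac{|\lambda|^2\hat s}{192\pi^3v^4}.
\end{align}
We fold this with the longitudinal $W$ density $(g_2^2/16\pi^2)(1-z)/z$~\cite{Dawson} at $\hat s=zs$ to obtain Eq.~\eqref{eq:direct}.
Other contributions with a central muon are suppressed by $m_W^2/s$, up to logarithms, and a nonzero $m_\phi$ reduces the rate.
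With both charges and ${\rm Br}(W\to jj)=0.67$, the yield is $3.2\times10^7|\lambda|^2$ at 10~TeV and $2.9\times10^5|\lambda|^2$ at 3~TeV.
This gives Eq.~\eqref{eq:floor}.

As a check, the same vertex gives $\sigma(\mu^+\mu^+\to W^+W^+\phi)=|\lambda|^2s/(256\pi^3v^4)$.
This is $13~{\rm pb}\,|\lambda|^2$ at 1~TeV, in agreement with Ref.~\cite{deLima}.
For the 1~ab$^{-1}$ considered there, the three-event floor is $5\times10^{-4}$.

For a forward exposure of 10~kg-years at the 3~TeV collider, Ref.~\cite{Adhikary} finds $1.89\times10^7$ charged-current events and $2.23$ BG events after selection.
It gives a signal efficiency of $0.42$ at $m_\phi=1$~GeV and a light-scalar cross section of about $10^{-37}|\lambda|^2(E_\nu/{\rm TeV})~{\rm cm}^2$.
The latter is roughly $|\lambda|^2/65$ times the $\nu_\mu$ charged-current cross section, so about $1.2\times10^5|\lambda|^2$ signal events at most survive.
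For an exposure $K$ times larger, $S=2\sqrt B$ gives the estimate $|\lambda|\simeq5\times10^{-3}K^{-1/4}$.
The main text uses $K=10^3$ and $10^5$.

\section{Amplitudes and limits for $W^+W^-$ production}
\label{app:WW}
We use the mostly minus metric.
Let $j^\rho=\mu^\dagger\bar\sigma^\rho\mu$ and $J^\rho=i(G^-\partial^\rho G^+-G^+\partial^\rho G^-)$.
Gauge boson exchange in the $s$ channel gives
\begin{align}
\mathcal L_{\rm eff}=\frac{g_2^2T_3^\mu T_3^G+g_1^2Y_\mu Y_G}{s}\,j\cdot J=-\frac{a_L}{s}\,j\cdot J ,
\end{align}
and $a_L$ is replaced by $a_R$ for right-handed muons.

Both $LH=\nu H^0-\mu G^+$ and $L\sigma^3\hat H=\nu H^0+\mu G^+$ contain $\chi=\mu G^+$ with a coefficient of unit modulus.
The charged components of $L\sigma^A\hat H$ do not contain it.
Eliminating a singlet or a triplet therefore gives the same term,
\begin{align}
|y_i|^2\,\chi^\dagger\frac{i\bar\sigma\cdot\partial}{M_i^2+\partial^2}\,\chi
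\;\longrightarrow\;\frac{|y_i|^2}{2(M_i^2-t)}\,j\cdot J .
\end{align}
The last step uses the equation of motion of the massless muon.
The sign is that of the kinetic term of $F_i$, as seen by inserting the low-energy solution $F_i=-y_iLH/M_i$.
With $|y_i|^2=2|\theta_i|^2M_i^2/v^2$, the total is $-(a_L-\delta_F)\,j\cdot J/s$.

The matrix element of $j\cdot J/s$ has modulus $\sin\vartheta$, where $c\equiv\cos\vartheta=1-2x$.
At high energy the only other amplitudes are those for a left-handed muon and opposite transverse helicities.
Their moduli are $(g_2^2/2)\sin\vartheta\,(1\pm c)/(1-c)$~\cite{Hagiwara}.
Summing the squares and dividing by four gives Eq.~\eqref{eq:wWW}, up to relative corrections of order $m_W^2/s$ and $\Theta^2$.

\paragraph*{Rate.}
On $1/2<x<1$, the weight $x(1-x)$ has integral $1/12$ and mean $\langle x\rangle=11/16$.
The SM integral is
\begin{align}
I_W=\frac{a_L^2+a_R^2}{12}+\frac{g_2^4}{4}\left(\ln2-\frac7{12}\right)=6.86\times10^{-3},
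\qquad B=\epsilon\mathcal NI_W=531 .
\end{align}
An acceptance cut $x<0.99$ changes these integrals by less than $0.1\%$.

For any spectrum, $\delta_F$ is positive, decreasing and convex, and $x\delta_F$ is increasing.
On this interval it follows that
\begin{align}
\delta_F(x)\leq\delta_F(\tfrac12)\leq\tfrac{11}{8}\,\delta_F(\tfrac{11}{16})\leq\tfrac{11}{8}\,\bar\delta_F ,
\end{align}
where the last step is Jensen's inequality.
The fractional deficit is $\langle\delta_F(2a_L-\delta_F)\rangle/(12I_W)$.
A null result therefore requires
\begin{align}
2a_L\bar\delta_F-\tfrac{11}{8}\bar\delta_F^{\,2}\leq12I_W\times0.089=7.3\times10^{-3},
\label{eq:quadF}
\end{align}
so that $\bar\delta_F\leq0.032$ or $\bar\delta_F\geq0.167$.

\paragraph*{Asymmetry.}
Choose axis 3 along the $W^-$ and axis 2 normal to the scattering plane.
Use the same axes in both $W$ rest frames.
The transverse pair has $J_3=\pm2$, so its amplitude in a basis of linear polarizations is symmetric and traceless.
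For a left-handed muon we can thus write
\begin{align}
\mathcal M_{33}=A,\qquad \mathcal M_{11}=-\mathcal M_{22}=P,\qquad \mathcal M_{12}=\mathcal M_{21}=iQ ,
\end{align}
with $A=(a_L-\delta_F)\sin\vartheta$ and transverse helicity amplitudes $P\pm Q$.

When both polarizations lie along axis 2, the neutrino and gauge diagrams sum to $(g_2^2/2)(j\cdot p_{W^-})(1/t+2/s)$, up to a sign.
Since $A$ is also a real multiple of $j\cdot p_{W^-}$, $P$ is real and $|P|=(g_2^2/2)\sin\vartheta\,|c|/(1-c)$.
The moduli of $P\pm Q$ quoted above then force $Q$ to be real, with $|Q|=g_2^2\sin\vartheta/(4x)$.

Let $\mathbf n$ be the direction of the charged lepton and $\mathbf m$ that of either quark, each in its parent's rest frame.
The leptonic decay tensor is $\frac32(\delta_{ab}-n_an_b\pm i\epsilon_{abc}n_c)$.
The hadronic one, averaged over the two quarks, is $\frac32(\delta_{ab}-m_am_b)$.
Both average to $\delta_{ab}$ over directions.
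Contracting them with $\mathcal M\mathcal M^*$ gives the longitudinal--transverse interference
\begin{align}
\tfrac92\,A\,(Pn_3\pm Q)\,O,\qquad O=m_3(n_1m_1-n_2m_2).
\end{align}
The variable $O$ is even under $\mathbf m\to-\mathbf m$, so the quark charge is not needed.
The sign in front of $Q$ is fixed once the lepton charge is known.

Let $N_O$ be the number of events weighted by ${\rm sign}(O)$, oriented for each lepton charge so that the SM value is positive.
The non-interfering terms vanish in the azimuthal average, and the $P$ term is odd in $n_3$.
Using $\langle|O|\rangle=\frac13\cdot\frac\pi4\cdot\frac2\pi=\frac16$ and averaging over the beam spins,
\begin{align}
N_O=\epsilon\mathcal N\,\frac{3g_2^2}{16}\int_{1/2}^1dx\,(1-x)(a_L-\delta_F)
=1.46\,B\,(a_L-\tilde\delta_F).
\end{align}
Here $\tilde\delta_F$ is the average with weight $1-x$, and $\tilde\delta_F\geq\bar\delta_F$ because $\delta_F$ decreases.
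On the second branch, $N_O$ thus differs from its SM value by at least $0.243B=5.6\sqrt B$.
The branch is still excluded at $2\sigma$ if angular resolution dilutes the asymmetry by a factor of $2.8$.
Without any decay-angle information, an island near $\delta_F=2a_L$ would survive.
For heavy mediators at 10~TeV it lies at $\Theta^2\simeq1.7\times10^{-4}$.

\section{Amplitudes and limits for lepton-pair production}
\label{app:ll}
Gauge exchange with momentum $q$ between left-handed muons gives $a_L\,j\cdot j/(2q^2)$.
Exchange of $\Delta_k^{++}$ gives
\begin{align}
\frac{|f_k|^2}{4(M_k^2-u)}(\mu\mu)(\mu^\dagger\mu^\dagger)=\frac{|f_k|^2}{8(M_k^2-u)}\,j\cdot j
\end{align}
by the Fierz identity.
The four contractions of $j\cdot j$ are equal; two have $q^2=s$ and two have $q^2=t$.
Up to a phase,
\begin{align}
\mathcal M_{LL}=2u\left[a_L\left(\frac1s+\frac1t\right)+\sum_k\frac{|f_k|^2}{2(M_k^2-u)}\right].
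\end{align}
The other amplitudes keep their SM values.
These are $4a_Ru(1/s+1/t)$ for right-handed muons, and $2a_Rt/s$ and $2a_Rs/t$, twice each, for mixed chiralities.
Averaging the squares gives Eq.~\eqref{eq:wmm}.

\paragraph*{Central bin.}
On $1/4<x<3/4$ the required integrals are
\begin{align}
\int\frac{\bar x^3}{x}=\ln3-\frac{85}{96},\quad
\int\frac{\bar x^4}{x}=\ln3-\frac{185}{192},\quad
\int\frac{\bar x^4}{x^2}=\frac{461}{96}-4\ln3,\quad
\int\left(x^2+\frac1{x^2}\right)=\frac{269}{96}.
\end{align}
The SM integral of $w_{\mu\mu}$ is $0.0346$.
Let $\bar\delta_S$ be the average of $\delta_S$ with weight $\bar x^3/x$.
This weight has integral $0.2132$ and mean $b\equiv\langle\bar x\rangle=0.634$.

As a function of $\bar x$, $\delta_S$ is decreasing and convex, and $\bar x\delta_S$ is increasing.
Hence $\delta_S|_{\bar x=b}\leq\bar\delta_S$ and $\bar x\delta_S\leq\max(\bar x,b)\,\bar\delta_S$.
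The second inequality gives $\int\bar x^2\delta_S^2\leq0.210\,\bar\delta_S^{\,2}$.
A deficit below $2.78\%$ therefore requires
\begin{align}
0.0584\,\bar\delta_S-0.210\,\bar\delta_S^{\,2}\leq9.6\times10^{-4},
\label{eq:quadS}
\end{align}
so that $\bar\delta_S\leq0.018$ or $\bar\delta_S\geq0.26$.

\paragraph*{Backward bin.}
On $3/4<x<0.99$ the SM integral is $3.78\times10^{-3}$, or 1170 events, and Eq.~\eqref{eq:stat} excludes a shift above $6.2\%$.
On the second branch, $\delta_S\geq\bar\delta_S\geq0.26$ throughout this bin.
The excess $\bar x^2\delta_S(\delta_S-2a_L\bar x/x)$ grows with $\delta_S$ there, so its integral is at least
\begin{align}
\frac{0.26^2}{192}-2a_L\times0.26\times1.22\times10^{-3}=2.65\times10^{-4}.
\end{align}
This is a $7.0\%$ excess, and the branch is excluded.
The remaining condition $\delta_S|_{\bar x=b}\leq0.018$ is Eq.~\eqref{eq:fsum}.

With a 3\% systematic uncertainty, the lower roots of Eqs.~\eqref{eq:quadF} and \eqref{eq:quadS} become $0.040$ and $0.044$.
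The corresponding values of $\lambda_F$ and $\lambda_S$ grow by factors of $1.2$ and $1.6$.

\paragraph*{Electron pairs.}
For $\mu^-\mu^+\to e^-e^+$ the $t$-channel terms are absent, and $\delta_S$ is built from the couplings $f_k^{\mu e}$:
\begin{align}
w_{ee}=\bar x^2\left[(a_L+\delta_S)^2+4a_R^2\right]+2a_R^2x^2 .
\end{align}
The interference is constructive, so there is no second branch.
The window $0.05<x<0.95$ contains 3640 SM events, and an excess above $3.9\%$ is excluded.
The fractional excess is at least $2a_L\bar\delta_S/(a_L^2+6a_R^2)$, where the weight is now $\bar x^2$ and $\langle\bar x\rangle=0.713$.
Thus $\bar\delta_S\leq0.0058$ and $\sum_k|f_k^{\mu e}|^2/(r_k+0.713)\leq0.0116$.
The steps leading to Eq.~\eqref{eq:boundS} then give the first line of Eq.~\eqref{eq:mue}.

\paragraph*{On-shell triplets.}
Gauge production yields $\frac23(a_L^2+a_R^2)(1-4r)^{3/2}\mathcal N$ pairs, which is 255 at $M=0.48\sqrt s$.
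Single production proceeds through $\hat\sigma(\mu^-\mu^-\to\Delta^{--})=(\pi|f|^2/4)\,\delta(\hat s-M^2)$.
At leading logarithmic order, the density of $\mu^-$ with momentum fraction $r$ in the $\mu^+$ beam is
\begin{align}
\frac12\left(\frac{\alpha_{\rm em}}{2\pi}\ln\frac{M^2}{m_\mu^2}\right)^2p(r),\qquad
p(r)=\frac4{3r}+1-r-\frac{4r^2}{3}+2(1+r)\ln r .
\end{align}
The widths into $\mu\mu$ and $WW\phi$ are $|f|^2M/(32\pi)$ and $|\kappa|^2M/(256\pi^3)$.
For a triplet coupled only to muons, the number of same-sign dimuons of either charge at 10~TeV is then about
\begin{align}
1.9\times10^4\,\epsilon\,p(r)\,\frac{|f|^4}{|f|^2+|\kappa|^2/(8\pi^2)} .
\end{align}
For $\epsilon=0.4$ and $|\kappa|=1$, ten events correspond to $|\lambda_S|\simeq(7,\,5,\,4,\,5)\times10^{-5}$ at $M=(4.8,\,7,\,9,\,9.5)$~TeV.
Above $9.5$~TeV, Eq.~\eqref{eq:boundS} is already below $8\times10^{-5}$.

\section{Tree-level completions}
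\label{app:UV}
We open the operator $\phi LLHH$ into tree diagrams, as Ref.~\cite{Ma} did for the Weinberg operator.
We allow renormalizable, lepton-number-conserving couplings of heavy scalars and fermions, with masses diagonal before electroweak symmetry breaking.
Fields are labeled by $(SU(2)_L,\,Y,\,\text{lepton number})$.
Besides $F=(1\text{ or }3,0,1)$ and $\Delta=(3,1,-2)$, we will meet a Dirac fermion $\Psi=(2,\frac12,1)$ and scalars $\Phi=(2,\frac12,-2)$ and $\Xi=(3,1,0)$.

One fermion line joins the two leptons.
There are three external scalars, so this line has one, two or three Yukawa vertices.
\begin{enumerate}
\item With one vertex, the pair $LL$ couples to $\Delta$, because its singlet combination vanishes for equal flavors.
The $\Delta$ joins $HH\phi$ through a quartic vertex, through $\Phi\to H\phi$, or through $\Xi\to HH$.
\item With two vertices, one of them carries an external scalar.
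If that scalar is $H$, the heavy fermion is $F$ and the other vertex emits $\Phi$.
If it is $\phi$, the heavy fermion is $\Psi$ and the other vertex emits $\Xi$.
\item With three vertices, the ordering $H\phi H$ has two $F$ lines.
The ordering $\phi HH$ has one $\Psi$ line and one $F$ line.
\end{enumerate}
There are thus seven classes.
Only the quartic $\Delta$ diagram and the $FF$ diagram involve a single species, and these give Eq.~\eqref{eq:match}.
The quantum numbers of $\Psi$, $\Phi$ and $\Xi$ forbid a renormalizable coupling to a muon and one other SM field.
These fields therefore do not contribute to $\delta_F$ or $\delta_S$, and the limits on $\Theta$ and $f_k$ hold in their presence.

To bound the other five classes, let $\bar v=v/\sqrt2$ and $v_\Xi=\langle\Xi^0\rangle$.
We normalize the extra couplings by their neutral components,
\begin{align}
\mathcal L\supset{}& c_1\Phi^0F^0\nu+c_2\,\phi\Psi^0\nu+\Psi^{c0}\left(c_3H^0F^0+c_4\Xi^0\nu\right)\nonumber\\
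&+M_\Phi\Phi^{0*}c_5H^0\phi+M_\Delta\Delta^{0*}\left(c_6H^0\Phi^0+c_7\,\phi\,\Xi^0\right)+{\rm h.c.},
\end{align}
where each $c_n$ is a vector or matrix in the space of copies.
The heavy-field equations give $F^0=-\theta\nu$, $\Phi^0=\beta\phi$, $\Psi^0=\zeta\nu$ and $\Delta^0=\alpha\phi$.
Up to signs,
\begin{gather}
\beta=M_\Phi^{-1}c_5\bar v,\qquad
\zeta=M_\Psi^{-1}(c_3\theta\bar v+c_4v_\Xi),\qquad
\alpha=M_\Delta^{-2}\kappa\bar v^2+M_\Delta^{-1}(c_6\beta\bar v+c_7v_\Xi),\\
\lambda=\theta^Tg\,\theta+f\cdot\alpha+2\beta^Tc_1\theta+2c_2\cdot\zeta .
\end{gather}

Now take all coupling norms to be at most one, and all heavy masses to be at least $M_0=4.8$~TeV.
A null result at 10~TeV gives $\Theta\leq8.8\times10^{-3}$, and Eq.~\eqref{eq:fsum} gives $(\sum_k|f_k|^2/M_k^2)^{1/2}\leq f_0/M_0$ with $f_0=0.177$.
We also impose $|v_\Xi|\leq2$~GeV.
This corresponds to $\delta\rho=-2|v_\Xi|^2/\bar v^2\geq-2.6\times10^{-4}$, which is conservative given $\rho_0=1.00031\pm0.00019$~\cite{PDG}.
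The Cauchy--Schwarz inequality then yields Table~\ref{tab:UV}.
If all seven classes were present, saturated and in phase, their sum would be $2.7\times10^{-3}$.

\begin{table}[h]
\caption{Largest contribution of each class to $|\lambda|$ after a null result at 10~TeV, for couplings of norm at most one and masses above $M_0=4.8$~TeV.}
\label{tab:UV}
\begin{tabular}{lccccccc}
\toprule
Heavy lines & $FF$ & $\Delta$ & $\Delta\Phi$ & $\Delta\Xi$ & $F\Phi$ & $F\Psi$ & $\Psi\Xi$\\
\midrule
Bound & $\Theta^2$ & $f_0\bar v^2/M_0^2$ & $f_0\bar v^2/M_0^2$ & $f_0|v_\Xi|/M_0$ & $2\Theta\bar v/M_0$ & $2\Theta\bar v/M_0$ & $2|v_\Xi|/M_0$\\
In units of $10^{-4}$ & 0.77 & 2.3 & 2.3 & 0.74 & 6.4 & 6.4 & 8.3\\
\bottomrule
\end{tabular}
\end{table}

The unitarity limits quoted in the main text follow from requiring partial waves $|a_J|\leq1/2$ far above the heavy masses.
In a basis where $g_{ij}$ is diagonal, $u$-channel exchange in $F\phi^*\to F\phi^*$ gives $|\mathcal M|=g_*^2/\cos(\vartheta/2)$.
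Hence $|a_{1/2}|=g_*^2/(16\pi)$ and $g_*\leq\sqrt{8\pi}$.
The state $\phi H^0$ scatters into $\Delta_k^0H^{0*}$ and $\Delta_k^+G^-$ with amplitudes of modulus $2|\kappa_k|$ and $\sqrt2|\kappa_k|$.
The $J=0$ matrix therefore has an eigenvalue of modulus at least $\sqrt6\,\kappa_*/(16\pi)$, and $\kappa_*\leq8\pi/\sqrt6$.

\end{document}
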